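\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\textit{\roman*})}}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathrm{K}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Quasi-fixed points via commuting contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
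\subjclass[2010]{Primary: 11B85, 37B10, 68R15}
\keywords{automatic sequence, constant length substitution, quasi-fixed point, contraction}

\begin{abstract}
Krawczyk proved that in any subshift factor of the system generated by a substitution of length $k$, primitive or not, the $k$-automatic points are the images of the quasi-fixed points, and that every preimage of a nonperiodic $k$-automatic point is quasi-fixed. We give a short proof from first principles. Any point in the fibre over an automatic sequence is approximated by quasi-fixed points obtained from a family of contractions. If the sequence is nonperiodic, the contractions commute and the approximation is exact. The same argument handles one-sided systems and, in the primitive case, identifies the automatic points as those lying over rational $k$-adic integers.
\end{abstract}

\maketitle

\section*{Introduction}

An automatic sequence is specified by finitely many data: a substitution of constant length, a fixed point, and a coding \cite{Cobham,AS}. The subshift it generates is usually uncountable, so few of its points can be automatic, and one would like to read off from the substitution which ones are. Krawczyk \cite{K} solved this problem without any minimality assumption. The aim of this note is a simpler proof of her theorem.

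Fix $k\geq 2$ and a finite alphabet $\A$. A \emph{substitution of length $k$} is a map $\varphi\colon\A\to\A^k$. It acts on words by concatenation, and on $\A^{\Z}$ by $\varphi(x)_{kj+i}=\varphi(x_j)_i$ for $j\in\Z$ and $0\leq i<k$. A sequence is \emph{$k$-automatic} if it is obtained from a fixed point of some substitution of length $k$ by a \emph{coding}, that is, a letter-to-letter map. We write $T$ for the shift, $T(x)_j=x_{j+1}$, and $X_\varphi$ for the subshift of those $x\in\A^{\Z}$ each of whose factors occurs in some word $\varphi^n(a)$ with $a\in\A$, $n\geq0$. A sequence $x$ is \emph{nonperiodic} if $T^d(x)\neq x$ for all $d\geq1$. It is a \emph{quasi-fixed point} of $\varphi$ if
\[x=T^c\varphi^m(x)\]
for some $m\geq 1$ and $c\in\Z$, and it is \emph{$\varphi$-periodic} if this holds with $c=0$.

\begin{introtheorem}[{\cite[Thm.\ 3.1 and Cor.\ 3.3]{K}}]\label{thm:intro}
Suppose that $\varphi$ is a substitution of length $k\geq2$ and that $\pi$ is a factor map from $X_\varphi$ onto a subshift $Y$.
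\begin{enumerate}
\item The $k$-automatic points of $Y$ are exactly the images under $\pi$ of the quasi-fixed points of $\varphi$ in $X_\varphi$.
\item The fibre of $\pi$ over a nonperiodic $k$-automatic point consists entirely of quasi-fixed points of $\varphi$.
\end{enumerate}
Suppose in addition that $\varphi$ is primitive and $X_\varphi$ is infinite, and let $\kappa\colon X_\varphi\to\Z_k$ be the unique factor map onto the $k$-adic integers that vanishes on the $\varphi$-periodic points. Then $x\in X_\varphi$ is $k$-automatic if and only if $\kappa(x)$ is rational.
\end{introtheorem}

We prove this as Theorem \ref{thm:main} and Corollary \ref{cor:rational}. The one-sided version \cite[Thm.\ 4.2]{K} is proved in the appendix.

As explained in \cite{K}, the primitive case can be extracted from the work of Holton and Zamboni \cite{HZ} and of Coven, Quas and Yassawi \cite{CQY}. In general, the only earlier proof we know of is that of \cite{K}. It turns $\pi$ into a coding by means of higher block substitutions, and replaces $\varphi$ by a power with two idempotency properties. It then draws on recognisability \cite{BSTY}, the classification of subsystems of $X_\varphi$ \cite{BKK}, the explicit form of quasi-fixed points \cite{SW}, and a uniform bound on nonperiodic fibres derived from the Critical Factorisation Theorem \cite{KM}. Periodic points of $Y$, and points of $X_\varphi$ lost in passing to a power, are treated separately.

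Our proof of (\textit{i}) and (\textit{ii}) uses none of these reductions or results. Its tools are compactness, the pigeonhole principle and Banach's fixed point theorem. We first observe that the fibre $E=\pi^{-1}(y)$ over an automatic point has only finitely many preimage sets under the maps $T^s\varphi^n$, $0\leq s<k^n$. When a point $x\in E$ is desubstituted repeatedly, one of these sets must therefore recur, together with the three central letters. Each return is a contraction, and the fixed points of these contractions yield quasi-fixed points of $E$ converging to $x$. Now any two maps of the form $T^s\varphi^n$ commute up to a power of $T$, and for two returns a nontrivial power would give a period of $y$. Thus, for nonperiodic $y$, the contractions commute and share their fixed point, so the sequence converging to $x$ is constant. The statement about $\Z_k$ follows by applying the same proposition to a fibre of $\kappa$.

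Several ingredients are borrowed. From \cite[Lem.\ 2.7, Prop.\ 2.8 and Prop.\ 3.11]{K} we keep the plan of expressing kernels through the finitely many column maps of $\varphi$ and applying the pigeonhole principle along a desubstitution; the three central letters appear in \cite[Rem.\ 1.14]{K}. Bounding the radius of a block map renormalised by a substitution is a familiar device, see e.g.\ \cite{ST}. The monoid generated by $T$ and $\varphi$ is studied for the Thue--Morse shift by Bartholdi \cite{Bar19}, who also encodes substitutive systems by B\"uchi automata \cite{Bar26}. Proposition \ref{prop:regular} is modelled on two classical facts: a nonempty $\omega$-regular language contains an ultimately periodic word \cite{Buchi}, and in a trim automaton for a bounded regular language the loops at each state commute (cf.\ \cite{GS}). What we add is the use of the preimages of the whole fibre as states, and the commutation argument that replaces the bound on fibres.

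\section{Substitutions and automatic sequences}\label{sec:prelim}

This section fixes notation and proves three elementary lemmas, the first two of which are standard. Throughout, $\varphi\colon\A\to\A^k$ is a substitution, $X=X_\varphi$, and $\pi\colon X\to Y$ is a \emph{factor map} onto a subshift $Y\subset\B^{\Z}$, that is, a continuous surjection commuting with $T$.

\subsection{Shifts and substitutions}
The space $X$ is compact and is mapped into itself by $T$ and by $\varphi$. For $n\geq0$ consider the following set of continuous maps $X\to X$:
\[G_n=\{T^s\varphi^n\mid 0\leq s<k^n\}.\]
Since $\varphi T=T^k\varphi$, we have
\begin{equation}\label{eq:product}
(T^s\varphi^n)(T^t\varphi^m)=T^{s+tk^n}\varphi^{n+m},
\end{equation}
and in particular $G_nG_m\subset G_{n+m}$. Since $\varphi^n$ replaces the letter at position $j$ by a word occupying the positions $[k^nj,k^nj+k^n)$, every $g\in G_n$ satisfies
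\begin{equation}\label{eq:expand}
u,v\text{ agree on }[-R,R]\quad\Longrightarrow\quad g(u),g(v)\text{ agree on }[-k^nR,k^nR].
\end{equation}

We shall need the existence of desubstitutions, but not their uniqueness.

\begin{lemma}\label{lem:desub}
Every $x\in X$ can be written as $x=f(x')$ with $f\in G_1$ and $x'\in X$.
\end{lemma}
\begin{proof}
For $R\geq1$, the word $x_{[-kR,kR]}$ occurs in $\varphi(w)$ for some $w=\varphi^n(a)$, $n\geq 0$. Positioning $w$ suitably and padding it with arbitrary letters, we obtain a sequence $u^R$ and an integer $0\leq c_R<k$ such that $T^{c_R}\varphi(u^R)$ agrees with $x$ on $[-kR,kR]$ and $u^R_{[-R,R]}$ is a factor of $w$. Along a subsequence, $c_R=c$ is constant and $u^R$ converges to some $x'$. Then $x'\in X$ and $x=T^c\varphi(x')$.
\end{proof}

\subsection{Kernels}
Let $D$ be the decimation map, $D(y)_j=y_{kj}$, so that $DT^k=TD$. The \emph{$k$-kernel} of $y$ is the set of its subsequences $(y_{k^nj+i})_j$, namely
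\[\K_k(y)=\{D^nT^i(y)\mid n\geq0,\ 0\leq i<k^n\}.\]
The next criterion is classical \cite[Thm.\ 6.6.2]{AS}. We recall the proof, as it is usually stated for one-sided sequences.

\begin{lemma}\label{lem:kernel}
A sequence $y$ over $\B$ is $k$-automatic if and only if $\K_k(y)$ is finite.
\end{lemma}
\begin{proof}
Let $y=\tau(v)$, where $\tau$ is a coding and $v$ is fixed by a substitution $\sigma$ of length $k$. Then $D^nT^i(y)$ is the image of $v$ under the coding $a\mapsto\tau(\sigma^n(a)_i)$, and there are finitely many codings between two given alphabets. Conversely, suppose that $K=\K_k(y)$ is finite, and put $v_j=(z_j)_{z\in K}\in\B^K$. For $0\leq i<k$ the set $K$ is closed under $DT^i$, so $v_{kj+i}=(DT^i(z)_j)_{z\in K}$ is determined by $v_j$ and $i$. Hence $v$ is fixed by a substitution of length $k$, and $y\in K$ is a coding of $v$.
\end{proof}

\subsection{Factor maps}
Say that $\psi\colon X\to\B^{\Z}$ has \emph{radius $r$} if it commutes with $T$ and $\psi(u)_0$ depends only on $u_{[-r,r]}$. There are finitely many maps of any given radius. By uniform continuity, $\pi$ has some radius.

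\begin{lemma}\label{lem:columns}
For every integer $M\geq1$, the following set of maps $X\to\B^{\Z}$ is finite:
\[F_M=\{D^n\pi T^t\varphi^n\mid n\geq0,\ |t|\leq Mk^n\}.\]
\end{lemma}
\begin{proof}
Let $\pi$ have radius $r$, put $R=M+r$, and let $\psi=D^n\pi T^t\varphi^n$ with $|t|\leq Mk^n$. The relations $\varphi^nT=T^{k^n}\varphi^n$ and $D^nT^{k^n}=TD^n$ show that $\psi$ commutes with $T$. The letter $\psi(u)_0=\pi(\varphi^n(u))_t$ depends only on the restriction of $\varphi^n(u)$ to $[-k^nR,k^nR]$, and so, by \eqref{eq:expand}, only on $u_{[-R,R]}$. Thus all maps in $F_M$ have radius $R$.
\end{proof}

\subsection{Primitive substitutions and $k$-adic integers}\label{sec:kadic}
This subsection concerns only the last assertion of Theorem \ref{thm:intro}. The ring $\Z_k=\varprojlim\Z/k^n\Z$ is torsion-free, and its \emph{rational} elements are the fractions $a/b$ with $a\in\Z$ and $b\geq1$ coprime to $k$. A factor map from a subshift to $\Z_k$ is a continuous surjection $\kappa$ with $\kappa(T(u))=\kappa(u)+1$.

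The substitution $\varphi$ is \emph{primitive} if, for some $n\geq 1$, each word $\varphi^n(a)$ contains every letter. In that case every $T$-orbit is dense in $X$, and $X$ contains a $\varphi$-periodic point \cite[Ch.\ 5]{Q}. If $X$ is moreover infinite, then for each $n$ the sets $T^s\varphi^n(X)$, $0\leq s<k^n$, partition $X$ \cite{Dekking,Mosse}, and the map $\kappa$ of Theorem \ref{thm:intro} is given by $\kappa\equiv s\pmod{k^n}$ on $T^s\varphi^n(X)$. It is unique because its values on a dense orbit are prescribed. These partitions serve only to define $\kappa$ and play no part in the proofs.

\section{Quasi-fixed points and regular sets}\label{sec:quasi}

We begin with the easy half of Theorem \ref{thm:intro}(\textit{i}).

\begin{proposition}\label{prop:easy}
If $x\in X$ is a quasi-fixed point of $\varphi$, then $y=\pi(x)$ is $k$-automatic.
\end{proposition}
\begin{proof}
Let $x=T^c\varphi^m(x)$ and let $n\geq 0$ be a multiple of $m$. By \eqref{eq:product}, iteration gives $x=T^t\varphi^n(x)$ with $t=c(k^n-1)/(k^m-1)$, so $|t|\leq|c|k^n$. For $0\leq i<k^n$ the sequence
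\[D^nT^i(y)=D^n\pi T^{i+t}\varphi^n(x)\]
therefore lies in $\{\psi(x)\mid\psi\in F_{|c|+1}\}$, which is finite by Lemma \ref{lem:columns}. Every element of $\K_k(y)$ is the image of such a sequence under one of the finitely many maps $D^lT^j$ with $0\leq l<m$ and $0\leq j<k^l$. Now apply Lemma \ref{lem:kernel}.
\end{proof}

All the remaining assertions will come from Proposition \ref{prop:regular} below.

\begin{definition}\label{def:regular}
A set $E\subset X$ is \emph{regular} if it is closed and the family of sets
\[\{g^{-1}(E)\mid g\in G_n,\ n\geq0\}\]
is finite. It is \emph{wandering} if $E\cap T^d(E)=\emptyset$ for all $d\geq1$.
\end{definition}

\begin{proposition}\label{prop:regular}
Let $E\subset X$ be regular.
\begin{enumerate}
\item The quasi-fixed points of $\varphi$ that lie in $E$ are dense in $E$.
\item If $E$ is wandering, then every point of $E$ is a quasi-fixed point of $\varphi$.
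\end{enumerate}
\end{proposition}
\begin{proof}
(\textit{i}) Let $x\in E$. By Lemma \ref{lem:desub}, there are $x^n\in X$ and $f_n\in G_1$ with $x^0=x$ and $x^n=f_n(x^{n+1})$ for $n\geq0$. Put $g_n=f_0\cdots f_{n-1}\in G_n$, so that $x=g_n(x^n)$, and let
\[C_n=\{u\in g_n^{-1}(E)\mid u\text{ agrees with }x^n\text{ on }[-1,1]\}.\]
The set $C_n$ is compact and contains $x^n$. As $E$ is regular, there are only finitely many distinct sets $C_n$. Hence there are $p\geq 0$ and an infinite set $Q$ of integers greater than $p$ such that $C_q=C_p$ for all $q\in Q$. Call this common set $C$.

For $q\in Q$ put $h_q=f_p\cdots f_{q-1}\in G_{q-p}$. From $g_ph_q=g_q$, $h_q(x^q)=x^p$ and \eqref{eq:expand} we get $h_q(C_q)\subset C_p$, so $h_q$ maps $C$ into itself. Metrise $C$ by letting the distance between distinct points be $1/R$, where $R\geq1$ is the largest integer such that they agree on $[-R,R]$. By \eqref{eq:expand}, $h_q$ is a contraction, so it has a unique fixed point $z_q\in C$. Put
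\[v_q=g_p(z_q)=g_q(z_q)\in E.\]
By \eqref{eq:product}, both $v_q=g_q(z_q)$ and $\varphi^{q-p}(v_q)=\varphi^{q-p}g_p(z_q)$ are shifts of $\varphi^q(z_q)$. One of them is therefore a shift of the other, and $v_q$ is quasi-fixed. Since $z_q$ agrees with $x^q$ on $[-1,1]$, the point $v_q=g_q(z_q)$ agrees with $x=g_q(x^q)$ on $[-k^q,k^q]$. Thus $v_q\to x$ as $q\to\infty$ in $Q$.

(\textit{ii}) Keep this notation and let $q,q'\in Q$. The maps $h_qh_{q'}$ and $h_{q'}h_q$ both lie in $G_{q+q'-2p}$. After exchanging $q$ and $q'$ if necessary, we thus have $h_qh_{q'}=T^dh_{q'}h_q$ for some $d\geq0$, and so
\[g_ph_qh_{q'}=T^{dk^p}g_ph_{q'}h_q.\]
Both $g_ph_qh_{q'}$ and $g_ph_{q'}h_q$ map the nonempty set $C$ into $E$. As $E$ is wandering, $d=0$, that is, $h_q$ and $h_{q'}$ commute. Then $h_{q'}(z_q)\in C$ is fixed by $h_q$, so $h_{q'}(z_q)=z_q$, and hence $z_q=z_{q'}$. The sequence $(v_q)_{q\in Q}$ is therefore constant, and its limit $x$ is quasi-fixed.
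\end{proof}

\section{Automatic points and their fibres}\label{sec:main}

We now prove Theorem \ref{thm:intro}, with a little extra information about the fibres over periodic points.

\begin{theorem}\label{thm:main}
Let $y\in Y$.
\begin{enumerate}
\item The sequence $y$ is $k$-automatic if and only if $\pi^{-1}(y)$ contains a quasi-fixed point of $\varphi$. In that case such points are dense in $\pi^{-1}(y)$.
\item If $y$ is $k$-automatic and nonperiodic, then $\pi^{-1}(y)$ contains only quasi-fixed points of $\varphi$.
\end{enumerate}
\end{theorem}

The last assertion of Theorem \ref{thm:intro} is the case $\pi=\mathrm{id}$ of the following corollary. The case where $\pi$ is a coding gives \cite[Cor.\ 3.3]{K}.

\begin{corollary}\label{cor:rational}
Let $\varphi$ be primitive, and let $\kappa\colon Y\to\Z_k$ be a factor map such that $\lambda=\kappa\pi$ vanishes on the $\varphi$-periodic points of $X$. Then $y\in Y$ is $k$-automatic if and only if $\kappa(y)$ is rational. If $y=\pi(x)$ and $x=T^c\varphi^m(x)$ with $m\geq1$, then $\kappa(y)=c/(1-k^m)$.
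\end{corollary}
\begin{proof}
Let $w\in X$ be $\varphi$-periodic. So is $\varphi(w)$, whence $\lambda(\varphi T^j(w))=kj=k\lambda(T^j(w))$ for all $j\in\Z$. The orbit of $w$ is dense, so $\lambda\varphi=k\lambda$ on $X$, and
\begin{equation}\label{eq:affine}
\lambda(T^s\varphi^n(u))=s+k^n\lambda(u)\qquad\text{for }u\in X,\ s\in\Z,\ n\geq0.
\end{equation}
This gives the formula for $\kappa(y)$. By Theorem \ref{thm:main}(\textit{i}), it follows that $\kappa(y)$ is rational whenever $y$ is $k$-automatic.

Conversely, let $\kappa(y)=a/b$ be rational. The set $E=\lambda^{-1}(a/b)$ is closed and wandering, and it contains $\pi^{-1}(y)$. For $g=T^s\varphi^n$ with $0\leq s<k^n$, equation \eqref{eq:affine} gives
\[g^{-1}(E)=\{u\in X\mid k^nb\,\lambda(u)=a-bs\}.\]
If this set is nonempty, then reduction modulo $k^n$ shows that $a'=(a-bs)/k^n$ is an integer, and the set equals $\lambda^{-1}(a'/b)$. Since $|a'|\leq|a|+b$, the set $E$ is regular. By Proposition \ref{prop:regular}(\textit{ii}) all its points are quasi-fixed, and $y$ is $k$-automatic by Proposition \ref{prop:easy}.
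\end{proof}

To prove the theorem, it remains to check that Proposition \ref{prop:regular} applies to the fibres of $\pi$.

\begin{lemma}\label{lem:fibre}
If $y\in Y$ is $k$-automatic, then $E=\pi^{-1}(y)$ is regular.
\end{lemma}
\begin{proof}
The set $E$ is closed. Let $g=T^s\varphi^n$ with $0\leq s<k^n$. Comparing $\pi g(u)$ with $y$ along each residue class modulo $k^n$, we see that $g^{-1}(E)$ is the set of solutions $u\in X$ of the system
\[D^n\pi T^{i+s}\varphi^n(u)=D^nT^i(y),\qquad 0\leq i<k^n.\]
Each equation has the form $\psi(u)=z$ with $(\psi,z)\in F_2\times\K_k(y)$. Thus $g^{-1}(E)$ is determined by a subset of $F_2\times\K_k(y)$, a set which is independent of $g$ and is finite by Lemmas \ref{lem:kernel} and \ref{lem:columns}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $E=\pi^{-1}(y)$ contains a quasi-fixed point, then $y$ is $k$-automatic by Proposition \ref{prop:easy}. If $y$ is $k$-automatic, then the nonempty set $E$ is regular by Lemma \ref{lem:fibre}, and Proposition \ref{prop:regular}(\textit{i}) completes the proof of (\textit{i}). Finally, if $u$ and $T^d(u)$ both lie in $E$, then $T^d(y)=y$. So $E$ is wandering when $y$ is nonperiodic, and Proposition \ref{prop:regular}(\textit{ii}) gives (\textit{ii}).
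\end{proof}

\section{Appendix: One-sided systems}\label{sec:onesided}

Now let all sequences be indexed by $\N=\{0,1,\dots\}$. Following \cite[Def.\ 4.1]{K}, call $x$ \emph{quasi-fixed} if $x=T^c\varphi^m(x)$ or $\varphi^m(x)=T^c(x)$ for some $m\geq1$ and $c\geq0$. Nonperiodicity of $y$ still means that $T^d(y)\neq y$ for all $d\geq1$, so a nonperiodic sequence may be ultimately periodic.

\begin{theorem}\label{thm:onesided}
Theorem \ref{thm:main} holds for the one-sided system $X_\varphi\subset\A^{\N}$ and any factor map $\pi$ from it onto a subshift $Y\subset\B^{\N}$.
\end{theorem}
\begin{proof}
Replace every interval $[-R,R]$ by $[0,R]$, and require $t\geq0$ in the definition of $F_M$. Then \eqref{eq:product} (for $s,t\geq0$), \eqref{eq:expand}, Lemmas \ref{lem:desub}--\ref{lem:columns}, Proposition \ref{prop:regular} and Lemma \ref{lem:fibre} hold with the proofs given, which involve no negative power of $T$. The same is true of Proposition \ref{prop:easy} when $x=T^c\varphi^m(x)$ with $c\geq0$.

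It remains to prove Proposition \ref{prop:easy} when $\varphi^m(x)=T^c(x)$ with $c\geq 0$. For a multiple $n$ of $m$, iteration gives $\varphi^n(x)=T^t(x)$ with $t=c(k^n-1)/(k^m-1)\leq ck^n$. Hence, for $y=\pi(x)$ and $0\leq i<k^n$,
\[T^cD^nT^i(y)=D^n\pi T^{ck^n+i-t}\varphi^n(x)\in\{\psi(x)\mid\psi\in F_{c+1}\}.\]
As $T^c$ is finite-to-one on $\B^{\N}$, there are finitely many sequences $D^nT^i(y)$ with $m\mid n$ and $0\leq i<k^n$. As before, $\K_k(y)$ is then finite and $y$ is $k$-automatic. The proof of Theorem \ref{thm:main} now applies unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic sequences: theory, applications, generalizations}, Cambridge University Press, 2003.

\bibitem{Bar19} L. Bartholdi, \emph{The Thue--Morse shift, Baumslag--Solitar group, and biminimality}, arXiv:1910.07399 (2019).

\bibitem{Bar26} L. Bartholdi, \emph{Automatic actions I. Bounded automata and orbits}, arXiv:2606.08101 (2026).

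\bibitem{BSTY} V. Berth\'e, W. Steiner, J. M. Thuswaldner, and R. Yassawi, \emph{Recognizability for sequences of morphisms}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2896--2931.

\bibitem{Buchi} J. R. B\"uchi, \emph{On a decision method in restricted second order arithmetic}, Logic, Methodology and Philosophy of Science (Proc. 1960 Internat. Congr.), Stanford University Press, 1962, 1--11.

\bibitem{BKK} J. Byszewski, J. Konieczny, and E. Krawczyk, \emph{Substitutive systems and a finitary version of Cobham's theorem}, Combinatorica \textbf{41} (2021), 765--801.

\bibitem{Cobham} A. Cobham, \emph{Uniform tag sequences}, Math. Systems Theory \textbf{6} (1972), 164--192.

\bibitem{CQY} E. M. Coven, A. Quas, and R. Yassawi, \emph{Computing automorphism groups of shifts using atypical equivalence classes}, Discrete Anal. (2016), Paper No. 3.

\bibitem{Dekking} F. M. Dekking, \emph{The spectrum of dynamical systems arising from substitutions of constant length}, Z. Wahrsch. Verw. Gebiete \textbf{41} (1978), 221--239.

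\bibitem{GS} S. Ginsburg and E. H. Spanier, \emph{Bounded regular sets}, Proc. Amer. Math. Soc. \textbf{17} (1966), 1043--1049.

\bibitem{HZ} C. Holton and L. Q. Zamboni, \emph{Directed graphs and substitutions}, Theory Comput. Syst. \textbf{34} (2001), 545--564.

\bibitem{KM} J. Karhum\"aki and J. Ma\v{n}uch, \emph{Multiple factorizations of words and defect effect}, Theoret. Comput. Sci. \textbf{273} (2002), 81--97.

\bibitem{K} E. Krawczyk, \emph{Quasi-fixed points of substitutive systems}, arXiv:2412.01974 (2024).

\bibitem{Mosse} B. Moss\'e, \emph{Reconnaissabilit\'e des substitutions et complexit\'e des suites automatiques}, Bull. Soc. Math. France \textbf{124} (1996), 329--346.

\bibitem{Q} M. Queff\'elec, \emph{Substitution dynamical systems---spectral analysis}, 2nd ed., Lecture Notes in Mathematics, vol. 1294, Springer, 2010.

\bibitem{ST} V. Salo and I. T\"orm\"a, \emph{Block maps between primitive uniform and Pisot substitutions}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2292--2310.

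\bibitem{SW} J. Shallit and M.-w. Wang, \emph{On two-sided infinite fixed points of morphisms}, Theoret. Comput. Sci. \textbf{270} (2002), 659--675.

\end{thebibliography}

\end{document}
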